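\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\LL{\mathcal{L}}
\newcommand\K{\mathcal{K}}
\newcommand\M{\mathcal{M}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\eps{\varepsilon}
\newcommand\tr{\operatorname{tr}}
\newcommand\osc{\operatorname{osc}}
\newcommand\supp{\operatorname{supp}}
\renewcommand\div{\operatorname{div}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\begin{document}

\title[Weighted inequalities for Dirac systems]{Weighted inequalities for Dirac
systems and unique continuation in Morrey classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By solving an $(n-1)$-Hessian equation we construct Carleman weights $\Phi$,
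adapted to a given potential $V$, for which
$$
\|e^{\Phi}VF\|_2\le C\|e^{\Phi}\LL F\|_2 ,
$$
where $\LL$ is any first order operator with $\LL^*\LL=-\Delta$. We deduce
unique continuation for $|\LL F|\le V|F|$ and $|\Delta u|\le V|\nabla u|$ when
$V$ is small in the scale-invariant Morrey class of exponent $p>n-1$. This holds
in every dimension $n\ge3$, and for Dirac systems the exponent $n-1$ cannot be
lowered.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the weighted inequality
\begin{equation}\label{e-main}
\|e^{\Phi}VF\|_2\le C\|e^{\Phi}\LL F\|_2,\qquad F\in C_0^\infty(\Omega,\C^N).
\end{equation}
Here $\Omega\subset\R^n$ is bounded and open, $n\ge3$, the weight $V\ge0$ may be
singular, and $\LL=\sum_jA_j\partial_j$ has constant $M\times N$ coefficients
with
\begin{equation}\label{e-L}
A_j^*A_k+A_k^*A_j=2\delta_{jk}I .
\end{equation}
The gradient, the Dirac operators and the system $(\div,\operatorname{curl})$
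are of this form. If \eqref{e-main} holds for suitable weights $\Phi$ of
increasing steepness, Carleman's method gives unique continuation for
$|\LL F|\le cV|F|$ with $c$ small. Taking $F=\nabla u$, one gets it also for
$|\Delta u|\le cV|\nabla u|$.

For $\LL=\nabla$, De Carli, Gorbachev and Tikhonov \cite{DGT} derived estimates
of this type, with $\Phi$ linear, from Pitt's inequalities. They applied them to
systems that control the full gradient of the solution. Their proof uses that
the conjugated symbol $\xi+i\nabla\Phi$ never vanishes. The conjugated symbol of
a Dirac operator is singular on a sphere of codimension two, and the classical
weights, chosen independently of $V$, handle $V\in L^p$ only for
$p\ge\frac{3n-2}2$; see \cite{J,BKRS}. Wolff \cite{Wo} reached the
scale-invariant class $L^n$ by choosing the weight in terms of the
\emph{solution}. His argument also underlies \cite{KT1,CET} and the theorem of
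Lu and Wolff \cite{LW} on potentials that are small in weak $L^n$. Among
Lebesgue exponents, $n$ is optimal \cite{KT2}.

Larger classes with the same scaling are provided by the Morrey norms
\[
\|V\|_{\alpha,p}=\sup_{x\in\R^n,\ 0<r\le1}
r^{\alpha}\Bigl(r^{-n}\int_{B(x,r)}V^p\Bigr)^{\frac1p},
\]
where $V$ is extended by zero outside its domain. The scale-invariant case is
$\alpha=1$. For $p<n$ this class contains weak $L^n$, and it grows as $p$
decreases. Ruiz and Vega \cite{RV} proved unique continuation for
$|\Delta u|\le V|\nabla u|$ when $\alpha<1$ and $p\ge\frac{n-2}{2(1-\alpha)}$,
with a small norm in the case of equality. This range disappears as
$\alpha\to1$. We will show that for $\alpha=1$ the threshold for the systems
\eqref{e-L} is $p=n-1$.

Our weights depend on $V$ but not on $F$. In the plane this is a classical
device: for $\bar\partial$ one takes $\Delta\Phi=V^2$. We find that for $n\ge3$
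and weights of slope $\tau$ the corresponding equation is
\[
\sigma_{n-1}(\nabla^2\Phi)=\tau^{n-2}V^n ,
\]
where $\sigma_k$ is the $k$-th elementary symmetric function of the
eigenvalues. Neither Wolff's lemma nor restriction theorems are used.

\subsection{Main results}

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$.
Constants never depend on $\tau$, $V$ or the functions being estimated. We put
$B_r=B(0,r)$, and $cB$ is the concentric dilate of a ball $B$.

\begin{Thm}\label{T1}
Let $n\ge3$, $0<\delta<1$ and $\eps>0$. Let $q$ be a convex polynomial of degree
at most two with $\nabla q\ne0$ on $\overline\Omega$. There are constants $C$
and $\tau_0$ with the following property. If $\tau\ge\tau_0$ and
\begin{equation}\label{e-Fr}
\int_{B(x,r)}V^n\le(\tau r)^{1-\delta}\qquad
\text{for all } x\in\R^n,\ r\ge\tau^{-1},
\end{equation}
then there is $\Phi\in C^\infty(\R^n)$ such that
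$|\nabla\Phi-\tau\nabla q|\le\eps\tau$ on $\Omega$ and
\begin{align}
\tau\,\|e^\Phi(V+\tau^{\frac12})f\|_2&\le C\|e^\Phi\Delta f\|_2,
&&f\in C_0^\infty(\Omega),\label{e-Lap}\\
\|e^\Phi(V+\tau^{\frac12})F\|_2&\le C\|e^\Phi\LL F\|_2,
&&F\in C_0^\infty(\Omega,\C^N).\label{e-Dir}
\end{align}
\end{Thm}

\begin{Rem}
If $V\in L^n$, every multiple of $V$ satisfies \eqref{e-Fr} for large $\tau$.
So Wolff's class $L^n$ is covered by a single linear inequality, valid for all
$F$ at once. Condition \eqref{e-Fr} allows much more, since $\|V\|_n^n$ may be
as large as $\tau^{1-\delta}$. The exponent $1-\delta$ cannot be replaced by any
number larger than $1$; see Remark~\ref{R-sharp}.
\end{Rem}

\subsection{Unique continuation}

\begin{Thm}\label{T2}
Let $n\ge3$, $0<\alpha\le1$, $p>n-\frac1\alpha$ and $1<s<\min(p,n)$. There are
$\eta,C>0$ and $\theta\in(0,1)$ such that, if $F\in W^{1,s}(B_4,\C^N)$ satisfies
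\begin{equation}\label{e-ineq}
|\LL F|\le V|F|
\end{equation}
and $\|V\|_{\alpha,p}\le\eta$, then
\begin{equation}\label{e-3B}
\|F\|_{L^s(B_2)}\le C\|F\|_{L^s(B_1)}^{\theta}\|F\|_{L^s(B_4)}^{1-\theta}.
\end{equation}
\end{Thm}

\begin{Cor}\label{C1}
Let $D\subset\R^n$ be open and connected, let $1<s<\min(p,n)$, and let
$F\in W^{1,s}_{\rm loc}(D,\C^N)$ satisfy \eqref{e-ineq}. Assume that either

\textup{(a)} $p>n-1$ and $\|V\|_{1,p}\le\eta$, with $\eta$ as in
Theorem~\textup{\ref{T2}}, or

\textup{(b)} $0<\alpha<1$, $p>n-\frac1\alpha$ and $\|V\|_{\alpha,p}<\infty$.

\noindent If $F$ vanishes on a nonempty open set, then $F\equiv0$. The same is
true for solutions $u\in W^{2,s}_{\rm loc}(D)$ of $|\Delta u|\le V|\nabla u|$.
\end{Cor}

Part (b) improves the range of \cite{RV} whenever
$\alpha>\max(\frac12,\frac2n)$. The exponent in part (a) is optimal.

\begin{Thm}\label{T3}
Let $n\ge3$, $1\le p<n-1$ and $\eta>0$. There are a Dirac operator $\LL$, a
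number $t_0>0$ and a smooth solution $F$ of \eqref{e-ineq} on $\{x_1<t_0\}$,
with $\|V\|_{1,p}\le\eta$, whose zero set is the half-space $\{x_1\le0\}$.
\end{Thm}

We do not decide the endpoint $p=n-1$, and we do not claim that the range in (b)
is optimal. Theorem~\ref{T1} is proved in Section~\ref{S2}, Theorem~\ref{T2} and
Corollary~\ref{C1} in Section~\ref{S3}, and Theorem~\ref{T3} in
Section~\ref{S4}.

\section{Proof of Theorem \ref{T1}}\label{S2}

The Hessian equation gives a weight that is convex enough where $V$ is large,
but has no useful smoothness (Lemma~\ref{L-bar}). We smooth it at a variable
scale without losing this convexity (Lemma~\ref{L-reg}), and prove an $L^2$
estimate for the resulting weights (Lemma~\ref{L-Car}). The Hausdorff--Young
inequality then recovers the factor $V$.

\subsection{Preliminary results}

Let $H$ be a real symmetric matrix with eigenvalues $\mu_1\le\dots\le\mu_n$ and
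Hilbert--Schmidt norm $|H|$. We identify a two-dimensional plane $\Pi$ with the
orthogonal projection onto it and put $\tr_\Pi H=\tr(H\Pi)$. We write
$H\succeq H'$ if $\tr_\Pi H\ge\tr_\Pi H'$ for every $\Pi$. Functions with
$\nabla^2\varphi\succeq0$ are the $2$-plurisubharmonic functions of \cite{HL}.
The relation $H\succeq0$ means $\mu_1+\mu_2\ge0$. Since $n\ge3$, it implies
\begin{equation}\label{e-tr}
|H|\asymp\tr H,\qquad \tr (H^3)\ge\mu_n^3\gtrsim|H|^3 .
\end{equation}
By the Cauchy--Schwarz inequality, for each $a>0$ the set
\[
\K_a=\{H\succeq0\colon\ |H\Pi|^2\le a\,\tr H\,\tr_\Pi H\ \text{ for every }\Pi\}
\]
is a closed convex cone. For a unit vector $\nu$ we write $\xi=\xi_\nu\nu+\xi'$
with $\xi'\perp\nu$, and set
\[
Q_{H,\nu}(\xi)=\la H\xi',\xi'\ra+\la H\nu,\nu\ra|\xi'|^2 .
\]
This is $|\xi'|^2\tr_\Pi H$ for a plane $\Pi$ containing $\nu$ and $\xi$. In an
eigenbasis of $H$ it equals $\sum_{i<j}(\mu_i+\mu_j)(\nu_i\xi_j-\nu_j\xi_i)^2$.
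Hence, for $H\succeq0$,
\begin{equation}\label{e-Q}
Q_{H,\nu_0}(\xi)\lesssim Q_{H,\nu}(\xi)+|H|\,|\nu-\nu_0|^2|\xi|^2 .
\end{equation}

Let $\Gamma_k=\{H\colon\sigma_1(H),\dots,\sigma_k(H)>0\}$, and put
$\Gamma=\Gamma_{n-1}$, $\sigma=\sigma_{n-1}$. We recall that $\Gamma$ is a
convex cone containing the positive definite matrices, that
$\sigma^{\frac1{n-1}}$ is concave on $\Gamma$, and that the restriction of a
quadratic form in $\Gamma_k$ to a hyperplane belongs to $\Gamma_{k-1}$; see
\cite{CNS,Wa}.

\begin{Lemma}\label{L-alg}
\textup{(i)} $\overline\Gamma\subset\K_a$ for some $a=a(n)$.

\textup{(ii)} If $H\in\Gamma$ and $S$ is the unit sphere of $\nu^\perp$, then
\[
\int_SQ_{H,\nu}(\theta)^{-\frac n2}\,d\theta\lesssim
\frac{|H|^{\frac{n-2}2}}{\sigma(H)} .
\]
\end{Lemma}

\begin{proof}
(i) Restrictions of $H\in\Gamma$ to planes are in $\Gamma_1$, so $H\succeq0$.
Restrictions to three-dimensional spaces are in $\Gamma_2$. For the space
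spanned by $\Pi$ and a unit vector $e\perp\Pi$, the inequality $\sigma_2>0$
reads
\[
|\Pi H\Pi|^2+2|\Pi He|^2<\bigl(\tr_\Pi H+2\la He,e\ra\bigr)\tr_\Pi H .
\]
Now sum over an orthonormal basis of $\Pi^\perp$.

(ii) Take an orthonormal basis that contains $\nu$ and diagonalizes the form $H$
on $\nu^\perp$. The diagonal part of $H$ is an average of conjugates of $H$, so
it lies in $\Gamma$ and its $\sigma$ is at least $\sigma(H)$. It has the same
form $Q=Q_{H,\nu}$. We may thus assume that $H$ is diagonal and
$H\nu=\mu_m\nu$. For $i\ge3$, the inequality $\sigma_2(\mu_1,\mu_2,\mu_i)>0$
gives $\mu_1\ge-\mu_i/2$. Therefore the determinant of $Q$ on $\nu^\perp$
satisfies
\[
\det Q=\prod_{i\ne m}(\mu_m+\mu_i)\ge\prod_{i\ge2}(\mu_1+\mu_i)
\gtrsim(\mu_1+\mu_2)\mu_3\cdots\mu_n\gtrsim\sigma(H).
\]
In the last step we used that the remaining terms of $\sigma(H)$ contain the
factor $\mu_1\mu_2$; each is negative or at most $\mu_1\mu_3\cdots\mu_n$.
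Finally, $\int_SQ^{-\frac{n-1}2}=c_n(\det Q)^{-\frac12}$ and
$\min_SQ\gtrsim|H|^{2-n}\det Q$.
\end{proof}

We will use the following known results. Existence is proved in \cite{CNS}.
Part (a) is the Hessian Sobolev inequality in the case $n-1>\frac n2$, and (b)
is the interior gradient estimate; see \cite{CW} and
\cite[Sections 4 and 5]{Wa}.

\begin{Thm}\label{T-Hess}
Let $B=B(x_0,r)$, let $f\in C^\infty(\overline B)$ be positive and let
$g\in C^\infty(\partial B)$. There is a unique $h\in C^\infty(\overline B)$ with
$\nabla^2h\in\Gamma$, $\sigma(\nabla^2h)=f$ and $h=g$ on $\partial B$. It
decreases when $f$ increases. Moreover:

\textup{(a)} if $g=0$, then
$\|h\|_\infty\le C_n\,r\,\bigl(r^{-1}\int_Bf\bigr)^{\frac1{n-1}}$;

\textup{(b)} if $f$ is constant, then $|\nabla h(x_0)|\le C_nr^{-1}\osc_Bh$.
\end{Thm}

Let $\omega(x)=c\,e^{-\sqrt{1+|x|^2}}$, with $\int\omega=1$. We put
$\omega_r=r^{-n}\omega(\cdot/r)$ and $\varphi_r=\varphi*\omega_r$.

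\begin{Lemma}\label{L-bar}
Let $\gamma=\frac\delta{2(n-1)}$, let $\tau$ be large, and let $V$ be supported
in $B_1$ and satisfy \eqref{e-Fr}. There is $\varphi\in C^\infty(\R^n)$ with
bounded Hessian $\nabla^2\varphi\in\Gamma$, $\nabla^2\varphi\succeq\tau I$, such
that
\begin{equation}\label{e-bar1}
|\nabla\varphi_1|+\sum_{r=1,\frac12,\frac14,\dots}r^{1+\gamma}\Delta\varphi_r
\lesssim\tau\quad\text{on }B_2 .
\end{equation}
If $B=B(x_0,\rho)$, with $x_0\in B_1$ and $\tau^{-1}\le\rho\le\frac12$, the
average $H_B$ of $\nabla^2\varphi$ over $B$ satisfies
\begin{equation}\label{e-bar2}
\sigma(\rho^{2+\gamma}H_B)\gtrsim(\tau\rho)^{n-2}\int_BV^n .
\end{equation}
\end{Lemma}

\begin{proof}
Fix $0\le\chi\in C_0^\infty(B_6)$ with $\chi=1$ on $B_3$, and let
\[
f(x)=\tau^{n-1-\delta}+\tau^{n-2}\sum_t(\tau t)^{-\gamma}\,t^{-n}
\int\chi\Bigl(\frac{x-y}t\Bigr)V(y)^n\,dy ,
\]
where $t$ runs over the numbers $2^i/\tau\le1$, $i\ge0$. Treating $t\le r$ and
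$t>r$ separately, we get from \eqref{e-Fr}
\begin{equation}\label{e-f}
r\Bigl(r^{-1}\int_{B(x,r)}f\Bigr)^{\frac1{n-1}}\lesssim(\tau r)^{1-2\gamma},
\qquad0<r\le10 .
\end{equation}
Solve $\sigma(\nabla^2h_0)=f$ in $B_{10}$ with zero boundary values. Then
$|h_0|\lesssim\tau^{1-2\gamma}$.

On a ball $B(x,r)\subset B_{10}$, let $g$ solve
$\sigma(\nabla^2g)=\tau^{n-1-\delta}$ with the boundary values of $h_0$, and let
$g'$ solve $\sigma(\nabla^2g')=f$ with zero boundary values. By concavity and
comparison, $g+g'\le h_0\le g$. Theorem~\ref{T-Hess} and \eqref{e-f} give, for
$0<\vartheta\le\frac12$,
\[
\osc_{B(x,\vartheta r)}h_0\le C_n\vartheta\,\osc_{B(x,r)}h_0
+C(\tau r)^{1-2\gamma}.
\]
We fix $\vartheta$ with $C_n\vartheta\le\frac12\vartheta^{1-2\gamma}$ and
iterate. It follows that $|h_0(x)-h_0(y)|\lesssim(\tau|x-y|)^{1-2\gamma}$ on
$B_{19/2}$.

Let $h$ be a mollification of $h_0$ at scale $\tau^{-1}$, and let
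$0\le\zeta\in C_0^\infty(B_9)$ equal $1$ on $B_8$. Then $\nabla^2h\in\Gamma$ on
$B_9$, and
\begin{equation}\label{e-Hol}
|(\zeta h)(x)-(\zeta h)(y)|\lesssim
\min\bigl\{\tau|x-y|,\,(\tau|x-y|)^{1-2\gamma}\bigr\}.
\end{equation}
Since $f$ is constant outside $B_7$, Theorem~\ref{T-Hess}(b) gives
$|h|+|\nabla h|\lesssim\tau^{1-2\gamma}$ on $B_9\setminus B_8$. Put
$\varphi=\tau|x|^2+\tau^\gamma\zeta h$. For large $\tau$, all eigenvalues of
$\nabla^2\varphi-\tau^\gamma\zeta\nabla^2h$ exceed $\tau$. Hence
$\nabla^2\varphi\in\Gamma$ and $\nabla^2\varphi\succeq\tau I$. By
\eqref{e-Hol},
\[
r^{1+\gamma}\Delta\varphi_r\lesssim
\tau r+\tau\min\{(\tau r)^\gamma,(\tau r)^{-\gamma}\},
\]
and \eqref{e-bar1} follows. Finally, the term of $f$ with $\rho\le t<2\rho$
shows that $f\gtrsim\tau^{n-2}(\tau\rho)^{-\gamma}\rho^{-n}\int_BV^n$ on $2B$.
By concavity $\sigma(\tau^{-\gamma}H_B)$ has the same lower bound. Since
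$\tau\rho\ge1$, this gives \eqref{e-bar2}.
\end{proof}

The next lemma smooths $\varphi$ at the scale on which it deviates from an
affine function by a bounded amount. Regularization at a variable scale is
familiar for plurisubharmonic functions from the work of Kiselman \cite{K} and
Demailly. Here each error has to be small on every plane $\Pi$ separately,
because $\tr_\Pi H$ may be far smaller than $|H|$.

\begin{Lemma}\label{L-reg}
Given $a>0$ and $0<\gamma<1$, there is $a'\ge a$ such that the following holds
for every $\eps_0>0$, with constants that may depend on $\eps_0$. Let
$\varphi\in C^\infty(\R^n)$ have bounded Hessian with values in $\K_a$, and let
$\inf\Delta\varphi$ be large enough. Then there is $\Psi\in C^\infty(\R^n)$ with
$\nabla^2\Psi\in\K_{a'}$ and $\nabla^2\Psi\succeq\frac12\nabla^2\varphi_1$ such
that, with $\rho=(\Delta\Psi)^{-\frac12}$:

\textup{(i)} $|\nabla^3\Psi|\le\eps_0\rho^{-3}$,
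$|\nabla^4\Psi|\le\eps_0\rho^{-4}$ and $|\nabla\rho|\le\frac1{10}$;

\textup{(ii)} if $H_B$ is the average of $\nabla^2\varphi$ over
$B=B(x_0,\rho(x_0))$, then $\nabla^2\Psi\succeq c\,\rho(x_0)^\gamma H_B$ on
$3B$;

\textup{(iii)} $|\nabla\Psi-\nabla\varphi_1|+\rho^{-1}\lesssim
\sum_{r=1,\frac12,\frac14,\dots}r^{1+\gamma}\Delta\varphi_r$.
\end{Lemma}

\begin{proof}
Fix a plane $\Pi$ and put $H_r=\nabla^2\varphi_r\in\K_a$, $\lambda_r=\tr H_r$
and $\ell_r=\tr_\Pi H_r$.

\underline{Step 1.} We collect some properties of the averages. First,
\begin{equation}\label{e-mon}
r^2\lambda_r(x)\ \text{ is nondecreasing in } r .
\end{equation}
This is Lelong's argument. If $m(t)$ is the mean of $\varphi$ on
$\partial B(x,t)$, then $m(|y|)$ has Hessian $\succeq0$, so $m''+m'/t\ge0$. Thus
$\Theta(t)=t^{2-n}\int_{B(x,t)}\Delta\varphi=c_nt\,m'(t)$ is nondecreasing, and
$r^2\lambda_r=\int_0^\infty|\omega'(t)|\,t^{n-2}\Theta(rt)\,dt$.

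Integrating the radial equation $\Delta\tilde\omega=\omega-\omega_{1/2}$ from
infinity, we find a smooth $\tilde\omega$ with
$\varphi_r-\varphi_{r/2}=r^2\Delta\varphi*\tilde\omega_r$. Both $\psi=\omega$
and $\psi=\tilde\omega$ satisfy $|\nabla^i\psi|\lesssim\omega$ for each $i$. Let
$g=r^2\Delta\varphi*\psi_r$; thus $g$ is $r^2\lambda_r$ or
$\varphi_r-\varphi_{r/2}$. We have
\[
\nabla g=r^2\sum_i\partial_i\nabla\varphi*\partial_i\psi_r,\qquad
\nabla^2g=r^2\,\nabla^2\varphi*\Delta\psi_r .
\]
From $\nabla^2\varphi\in\K_a$ and the Cauchy--Schwarz inequality we obtain
\begin{equation}\label{e-g}
\begin{gathered}
|\nabla^ig|\lesssim r^{2-i}\lambda_r,\qquad
|\tr_\Pi\nabla^2g|\lesssim\ell_r,\\
r^{-1}|\Pi\nabla g|+|(\nabla^2g)\Pi|\lesssim(\lambda_r\ell_r)^{\frac12}.
\end{gathered}
\end{equation}

\underline{Step 2.} We define $\Psi$. A large integer $b$, and then a large
$\Lambda$, will be chosen below. Let $K=2^{b\gamma}$, $r_j=2^{-bj}$ and
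$w_j=K^{-j-1}$. Let $I_j$ be the set of the $b$ powers of $2$ in
$[r_{j+1},r_j)$, and put
\[
d_j=\sum_{r\in I_j}(\varphi_r-\varphi_{r_j}),\qquad
D_j=r_j^2\sum_{i=0}^jw_i\lambda_{r_i},\qquad j\ge0 .
\]
By \eqref{e-mon},
\begin{equation}\label{e-D}
4^{-b}D_{j-1}\le D_j\le2K^{-1}D_{j-1}.
\end{equation}
Take a smooth $\chi\colon\R\to[0,1]$ that is $0$ on $(-\infty,1]$ and $1$ on
$[2,\infty)$, and set
\[
\chi_j=\chi(D_j/\Lambda)^2,\qquad\Psi=\varphi_1+\sum_{j\ge0}w_j\chi_jd_j .
\]
We assume $K>4$ and $\Delta\varphi\ge2K\Lambda$. Then the sum is finite and
$D_0\ge2\Lambda$.

\underline{Step 3.} We estimate the Hessian at a point $x$. Let $J$ be the last
index with $D_J(x)>\Lambda$. By \eqref{e-D}, $\chi_j=1$ near $x$ for $j<J$, and
$\Lambda<D_J\le4^b\Lambda$. For $j>J$, the function $\chi_j$ vanishes at $x$ to
infinite order. Put
\[
G=H_1+\sum_{j\le J}w_j\chi_j\sum_{r\in I_j}H_r,\qquad
R=\sum_{j\le J}w_jH_{r_j},
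\]
and $\ell=\tr_\Pi G$, $\ell'=\tr_\Pi R$. We have $G\in\K_a$ and
$D_J=r_J^2\tr R$. Since $r_j\in I_{j-1}$ and $w_{j-1}=Kw_j$, we also have
$G\succeq KR$. Now
\begin{align*}
\nabla^2\Psi-G={}&-b\sum_{j\le J}w_j\chi_jH_{r_j}\\
&+w_J\bigl(d_J\nabla^2\chi_J+\nabla\chi_J\otimes\nabla d_J
+\nabla d_J\otimes\nabla\chi_J\bigr).
\end{align*}
Until $b$ is fixed, constants depend only on $n$ and $a$. Applying \eqref{e-g}
to the terms of $D_J$ gives $|\tr_\Pi\nabla^2D_J|\lesssim\ell'$,
$|\Pi\nabla D_J|^2\lesssim D_J\ell'$ and
$|(\nabla^2D_J)\Pi|^2\lesssim\ell'\tr R$. Hence
\[
|\Pi\nabla\chi_J|^2\lesssim\frac{\chi_J\ell'}{D_J},\qquad
|\tr_\Pi\nabla^2\chi_J|\lesssim\frac{\ell'}{D_J},\qquad
|(\nabla^2\chi_J)\Pi|\lesssim\frac{(\ell'\tr R)^{\frac12}}{D_J}.
\]
The function $d_J$ is a sum of at most $b^2$ terms $\varphi_{r/2}-\varphi_r$
with $r\in I_J\cup\{r_J\}$. For these $r$ we have $w_Jr^2\lambda_r\le D_J$ and
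$w_J\chi_J\ell_r\le\ell$. So, by \eqref{e-g},
\[
w_J|d_J|\lesssim b^2D_J,\qquad
w_J\chi_J^{\frac12}|\Pi\nabla d_J|\lesssim b^2(D_J\ell)^{\frac12}.
\]
As $\Pi$ is arbitrary, the full gradients of $\chi_J$ and $d_J$ obey the same
bounds with $\tr R$ and $\tr G$ in place of $\ell'$ and $\ell$. Altogether,
\begin{align*}
|\tr_\Pi(\nabla^2\Psi-G)|&\lesssim b^2K^{-\frac12}\ell,\\
|(\nabla^2\Psi-G)\Pi|&\lesssim b^2K^{-\frac12}(\ell\tr G)^{\frac12}.
\end{align*}
Since $b^2K^{-\frac12}\to0$ as $b\to\infty$, we can fix $b=b(n,a,\gamma)$ so
that $\frac12G\preceq\nabla^2\Psi\preceq2G$ and $\nabla^2\Psi\in\K_{a'}$. Here
$a'$ does not depend on $\Lambda$. In particular
$\nabla^2\Psi\succeq\frac12H_1$.

\underline{Step 4.} Constants may now depend on $b$. By \eqref{e-mon},
$\tr G\asymp\tr R$, so
\[
\rho^{-2}\asymp\tr R\asymp\Lambda r_J^{-2}.
\]
By \eqref{e-mon} and \eqref{e-g}, $|\nabla^i\chi_j|\lesssim r_j^{-i}$ and
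$|\nabla^i(\chi_jd_j)|\lesssim r_j^{2-i}\lambda_{r_j}$. Also
$|\nabla^i\varphi_1|\lesssim\lambda_1$ for $i\ge2$. Hence
\[
|\nabla^{2+i}\Psi|\lesssim r_J^{-i}\tr R\lesssim\Lambda^{-\frac i2}\rho^{-2-i},
\qquad i=1,2,
\]
and we fix $\Lambda$ so large that (i) holds. Now $r_J\asymp\rho(x)$. Both terms
on the left of (iii) are $\lesssim\sum_{j\le J}w_jr_j\lambda_{r_j}$, and
$w_j\asymp r_j^\gamma$; this gives (iii). If $x\in3B$, then
$r_J\asymp\rho(x_0)$ by (i), so $\omega_{r_J}(x-\cdot)\gtrsim|B|^{-1}$ on $B$.
Since $\nabla^2\Psi(x)\succeq\frac12w_JH_{r_J}(x)$, we get (ii).
\end{proof}

The next lemma starts from the usual commutator identity
\cite[Chapter VIII]{H}. The point is the term $\lambda^2w^2$, which is present
even where $Q$ degenerates. For convex quadratic weights such a gain goes back
to Treves \cite{T}.

\begin{Lemma}\label{L-Car}
Given $a'$, there are $\eps_0,C>0$ with the following property. Let $\Phi$ be
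smooth on $\Omega$, and put $k=\nabla\Phi$, $H=\nabla^2\Phi$,
$\lambda=\Delta\Phi$. Assume that
\[
H\in\K_{a'},\qquad0<\lambda\le\eps_0^2|k|^2,\qquad
|\nabla^iH|\le\eps_0\lambda^{1+\frac i2}\quad(i=1,2).
\]
Then for real $f\in C_0^\infty(\Omega)$, with $w=e^\Phi f$ and $\nu=k/|k|$,
\begin{equation}\label{e-Car}
\int\bigl(Q_{H,\nu}(\nabla w)+\lambda^2w^2\bigr)\le C\|e^\Phi\Delta f\|_2^2 .
\end{equation}
\end{Lemma}

\begin{proof}
Constants depend only on $n$ and $a'$. Write $\xi=\nabla w$ and
$Q=Q_{H,\nu}(\xi)$. We have $e^\Phi\Delta f=Sw-Aw$, where $S=\Delta+|k|^2$ and
$A=2\la k,\nabla\ra+\lambda$. Note that $wAw=\div(kw^2)$. Integration by parts
gives
\begin{equation}\label{e-id1}
\begin{split}
\|e^\Phi\Delta f\|_2^2={}&\|Sw\|_2^2+\|Aw\|_2^2\\
&+\int\bigl(4\la H\xi,\xi\ra+4\la Hk,k\ra w^2-w^2\Delta\lambda\bigr),
\end{split}
\end{equation}
and, for every smooth $g$,
\begin{equation}\label{e-id2}
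\int g|k|^2w^2=\int\bigl(g|\xi|^2+gw\,Sw-\tfrac12w^2\Delta g\bigr).
\end{equation}
Put $g_1=\la H\nu,\nu\ra$, $g_2=|H\nu|^2/\lambda$ and
\[
X=\|Sw\|_2^2+\|Aw\|_2^2+\int Q,\qquad Y=\int\lambda^2w^2,\qquad
U=\int g_2|k|^2w^2 .
\]
The assumptions give $|\nabla^i\nu|\lesssim\eps_0\lambda^{\frac i2}$ for
$i=1,2$, so $|\Delta g_1|+|\Delta g_2|+|\Delta\lambda|\lesssim\eps_0\lambda^2$.
Next we use $H\in\K_{a'}$ on a plane containing $\nu$ and $\xi$, the identity
$2|k|\xi_\nu=Aw-\lambda w$, and the bound $g_1^2+g_2^2\lesssim\lambda g_2$. They
give, respectively,
\begin{equation}\label{e-aux}
\begin{gathered}
g_2|\xi'|^2+\lambda^{-1}|H\xi'|^2\lesssim Q,\qquad
\int\lambda\xi_\nu^2\lesssim\eps_0^2(X+Y),\\
\int(g_1^2+g_2^2)w^2\lesssim\eps_0^2U .
\end{gathered}
\end{equation}
Therefore \eqref{e-id2} with $g=g_2$ yields
\begin{equation}\label{e-U}
U\lesssim X+\eps_0(Y+U).
\end{equation}
To bound $Y$ we use the pointwise identity
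\[
\div\frac{H^2k}{|H|}=\frac{\tr (H^3)}{|H|}
+\Bigl\langle\div\frac H{|H|},Hk\Bigr\rangle+\la k,\nabla|H|\ra .
\]
Multiplying by $w^2$ and integrating, we get
\[
\int\frac{\tr (H^3)}{|H|}w^2=\int\Bigl(-2w\frac{\la Hk,H\xi\ra}{|H|}
-\Bigl\langle\div\frac H{|H|},Hk\Bigr\rangle w^2+|H|\,wAw\Bigr).
\]
Since $|Hk|^2=\lambda g_2|k|^2$, it follows from \eqref{e-tr} and \eqref{e-aux}
that
\[
Y\lesssim U^{\frac12}(X+\eps_0^2Y)^{\frac12}+\eps_0(UY)^{\frac12}
+(XY)^{\frac12}.
\]
Hence $Y\lesssim X+U$. For small $\eps_0$, this and \eqref{e-U} give
$Y+U\lesssim X$.

Finally, we insert \eqref{e-id2} with $g=g_1$ into \eqref{e-id1} and note that
\[
\la H\xi,\xi\ra+g_1|\xi|^2=Q+2\xi_\nu\la H\xi',\nu\ra+2g_1\xi_\nu^2 .
\]
By \eqref{e-aux}, $\|e^\Phi\Delta f\|_2^2\ge X-C\eps_0(X+Y+U)\ge X/2$ if
$\eps_0$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

We prove \eqref{e-Lap} here, and deduce \eqref{e-Dir} in the next subsection.
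After a dilation we may assume that $\overline\Omega\subset B_1$. We may also
assume that $V$ is supported in $B_1$ and that $f$ is real.

\underline{Step 1.} We choose the weight. Take $a$ from Lemma~\ref{L-alg},
$\gamma$ and $\varphi$ from Lemma~\ref{L-bar}, $a'$ from Lemma~\ref{L-reg} and
$\eps_0$ from Lemma~\ref{L-Car}. Apply Lemma~\ref{L-reg} to $\vartheta\varphi$,
where $\vartheta>0$ is small and $\tau$ is large in terms of $\vartheta$. Put
\[
\Phi=\tau q+\Psi .
\]
By (iii) and \eqref{e-bar1}, $|\nabla\Psi|+\rho^{-1}\le C\vartheta\tau$ on
$B_2$, with $C$ independent of $\vartheta$. Also $\nabla^2q\in\K_{a'}$ and
$\lambda=\Delta\Phi=\rho^{-2}+\tau\Delta q$. So we can fix $\vartheta$ such
that, for large $\tau$ and in a fixed neighborhood of $\overline\Omega$, we have
$|\nabla\Phi-\tau\nabla q|\le\eps\tau$, $|\nabla\Phi|\asymp\tau$,
$\rho\ge\tau^{-1}$, and the assumptions of Lemma~\ref{L-Car} hold. Since
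$\nabla^2\Psi\succeq\frac12\vartheta\tau I$, we also have
$\rho\lesssim\tau^{-\frac12}$ and $\lambda\asymp\rho^{-2}$.

As $|\nabla\rho|\le\frac1{10}$, we can cover $\Omega$ by balls
$B=B(x_0,\rho(x_0))$, $x_0\in\Omega$, such that the balls $3B$ have bounded
overlap. By \eqref{e-Car}, it suffices to prove that on each of them
\begin{equation}\label{e-loc}
\tau^2\int_B(V^2+\tau)w^2\lesssim
\int_{3B}\bigl(Q_{H,\nu}(\nabla w)+\lambda^2w^2+|e^\Phi\Delta f|^2\bigr).
\end{equation}

\underline{Step 2.} We freeze the coefficients. Write $\rho=\rho(x_0)$ and
$v_B=\|V\|_{L^n(B)}$, and put $H_0=\tau\rho^2I+\rho^{2+\gamma}H_B\in\Gamma$. We
rescale $B$ to $B_1$, keeping the names $f$, $w$, $\Phi$, $H$, $\nu$. Let
$k_0=\nabla\Phi(0)=\kappa\nu_0$ with $|\nu_0|=1$. Then
$\kappa\asymp\tau\rho\ge1$. On $B_3$ we have $|H|\asymp1$,
$|\nu-\nu_0|\lesssim\kappa^{-1}$ and, by Lemma~\ref{L-reg}, $H\succeq cH_0$.
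With \eqref{e-bar2} this gives
\begin{equation}\label{e-H0}
|H_0|\lesssim1,\qquad H_0\succeq\tau\rho^2I,\qquad
\sigma(H_0)\gtrsim\kappa^{n-2}v_B^n .
\end{equation}
Let $E^2=\int_{B_3}(Q_{H,\nu}(\nabla w)+w^2+|e^\Phi\Delta f|^2)$ in the new
variables. By H\"older's inequality, \eqref{e-loc} will follow from
\begin{equation}\label{e-loc2}
v_B\|w\|_{L^{2n/(n-2)}(B_1)}+\tau^{\frac12}\rho\,\|w\|_{L^2(B_1)}
\lesssim\kappa^{-1}E .
\end{equation}
Caccioppoli's inequality gives $\|\nabla w\|_{L^2(B_2)}\lesssim\kappa E$. So by
\eqref{e-Q} the constant form $Q_0=Q_{H_0,\nu_0}$ satisfies
$\int_{B_2}Q_0(\nabla w)\lesssim E^2$. By Plancherel's theorem,
\begin{equation}\label{e-Pl}
\|(1+Q_0)^{\frac12}\,\widehat{\chi w}\|_2\lesssim\|\chi\|_{C^1}E,\qquad
\chi\in C_0^\infty(B_2).
\end{equation}

\underline{Step 3.} Let $\zeta\in C_0^\infty(B_2)$ equal $1$ on $B_1$, let
$l(x)=\Phi(0)+\la k_0,x\ra$, and put $z=e^l\zeta f$. Then $|z|\asymp|w|$ on
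$B_1$. From
$\Delta(\zeta f)=\zeta\Delta f+2\div(f\nabla\zeta)-f\Delta\zeta$ we get
\[
z=\chi w,\qquad(\nabla-k_0)^2z=\chi\,e^\Phi\Delta f
+\sum_{j=1}^n(\partial_j-k_{0,j})(\chi_jw)+\chi_0w .
\]
Here $\chi$ and the $\chi_j$ are $e^{l-\Phi}$ times fixed functions in
$C_0^\infty(B_2)$, so they are bounded in $C^1$. Write $\xi=\xi_1\nu_0+\xi'$.
The symbol of $(\nabla-k_0)^2$ is $(\kappa-i\xi_1)^2-|\xi'|^2$. Its modulus is
comparable to $(\kappa+|\xi|)\,d(\xi)$, where
$d(\xi)=|\xi_1|+\bigl||\xi'|-\kappa\bigr|$. Since
$(1+Q_0)^{\frac12}\lesssim\kappa+|\xi|$, \eqref{e-Pl} yields
\[
\|\hat z/m\|_2\lesssim E,\qquad m=(1+d)^{-1}(1+Q_0)^{-\frac12}.
\]
For $\xi'=t\theta$ with $|\theta|=1$ we have
$1+Q_0(\xi)\gtrsim(1+t)^2Q_0(\theta)$. By Lemma~\ref{L-alg}(ii) and
\eqref{e-H0},
\[
\|m\|_n^n\lesssim\int_SQ_0^{-\frac n2}d\theta
\int_0^\infty\frac{dt}{(1+t)^2(1+|t-\kappa|)^{n-1}}
\lesssim\frac1{\kappa^2\sigma(H_0)}\lesssim(\kappa v_B)^{-n}.
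\]
Similarly $\|m\|_\infty\lesssim(\kappa\tau^{\frac12}\rho)^{-1}$. The
Hausdorff--Young and H\"older inequalities give
$\|z\|_{2n/(n-2)}\lesssim\|m\|_nE$ and $\|z\|_2\lesssim\|m\|_\infty E$. This
proves \eqref{e-loc2}, and with it \eqref{e-Lap}.

\subsection{Corollaries and remarks}

We now allow data in divergence form, and potentials that need not be locally in
$L^n$. Cover $\R^n$ by balls $B^i=B(x_i,\tau^{-1})$ centered at the points of
$(n\tau)^{-1}\mathbb Z^n$, and put
\[
\|F\|_{\Phi,s}^2=\sum_ie^{2\Phi(x_i)}\|F\|_{L^s(B^i)}^2,\qquad
V_\tau(x)=\Bigl(\tau^n\int_{B(x,3/\tau)}V^p\Bigr)^{\frac1p}.
\]

\begin{Cor}\label{C-div}
Let $\delta,\eps,q,\Omega$ be as in Theorem~\textup{\ref{T1}}, let
$1<s<p\le n$, and let $\tau$ be large. Assume that
\[
\int_{B(x,r)}V^p\lesssim r^{n-p}\quad(r\le\tau^{-1}),\qquad
\int_{B(x,r)}V_\tau^n\lesssim(\tau r)^{1-\delta}\quad(r\ge\tau^{-1}).
\]
Then there is $\Phi$ with $|\nabla\Phi-\tau\nabla q|\le\eps\tau$ near
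$\overline\Omega$ such that
\begin{equation}\label{e-div}
\|(V+\tau^{\frac12})F\|_{\Phi,s}\lesssim
\|G\|_{\Phi,s}+\tau^{-1}\|g\|_{\Phi,s}
\end{equation}
whenever $F\in W^{1,s}$ and $G,g\in L^s$ have compact support in $\Omega$ and
$\Delta F=\div G+g$.
\end{Cor}

\begin{proof}
Let $\Phi$ be a weight for which \eqref{e-Lap} holds with $V_\tau$ in place of
$V$, on a slightly larger set than $\Omega$. Take a partition of unity $\zeta_i$
subordinate to the $B^i$, and standard cutoffs
$\tilde\zeta_i\in C_0^\infty(3B^i)$ equal to $1$ on $2B^i$. With $\Delta^{-1}$
the Newtonian potential, put
\[
Z_i=\tilde\zeta_i\,\Delta^{-1}\bigl(\div(\zeta_iG)+\zeta_ig\bigr),\qquad
a_i=\|G\|_{L^s(B^i)}+\tau^{-1}\|g\|_{L^s(B^i)} .
\]
By the Calder\'on--Zygmund and Young inequalities,
$\|\nabla Z_i\|_s\lesssim a_i$. The Fefferman--Phong inequality \cite{F,CF}
states that $\|WZ\|_s\lesssim\|\nabla Z\|_s$ for compactly supported $Z$, if
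$1<s<p\le n$ and $\int_{B(x,r)}W^p\lesssim r^{n-p}$ for all balls. Applied to
$W=(V+\tau^{\frac12})1_{3B^i}$, it gives
\begin{equation}\label{e-Z}
\|(V+\tau^{\frac12})Z_i\|_s\lesssim a_i .
\end{equation}
Next, $\Delta Z_i=\div(\zeta_iG)+\zeta_ig+g_i$, where $g_i\in C_0^\infty(3B^i)$
and $|g_i|\lesssim\tau^{1+\frac ns}a_i$. So $f=F-\sum_iZ_i$ satisfies
$\Delta f=-\sum_ig_i$. It is smooth and compactly supported, and \eqref{e-Lap}
gives
\begin{equation}\label{e-f2}
\tau^{n-\frac{2n}s}\|e^\Phi(V_\tau+\tau^{\frac12})f\|_2^2\lesssim
\sum_ie^{2\Phi(x_i)}a_i^2 .
\end{equation}
Here we used that $\Phi$ varies by $O(1)$ at distances $O(\tau^{-1})$. We have
\[
\sup_{B^i}|f|\lesssim\tau^{\frac n2}\|f\|_{L^2(2B^i)}
+\tau^{-2}\sup_{2B^i}|\Delta f|
\]
and $\tau^{\frac ns}\|V\|_{L^s(B^i)}\lesssim\inf_{2B^i}V_\tau\lesssim\tau$.
Therefore
\[
\|(V+\tau^{\frac12})f\|_{L^s(B^i)}\lesssim
\tau^{\frac n2-\frac ns}\|(V_\tau+\tau^{\frac12})f\|_{L^2(2B^i)}
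+\sum_{|x_j-x_i|\le5/\tau}a_j .
\]
Together with \eqref{e-Z} and \eqref{e-f2}, this proves \eqref{e-div}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T1}]
If $V$ satisfies \eqref{e-Fr}, it satisfies the assumptions of
Corollary~\ref{C-div} with $p=n$ and $s=2$. Choose $\Phi$ so that \eqref{e-Lap}
holds for $V+V_\tau$ on a slightly larger set. Then \eqref{e-Lap} and
\eqref{e-div} hold for $V$ with this same $\Phi$. By \eqref{e-L},
$\Delta F=\sum_j\partial_j(A_j^*\LL F)$. Since
$\|F\|_{\Phi,2}\asymp\|e^\Phi F\|_2$, \eqref{e-Dir} follows from \eqref{e-div}.
\end{proof}

\section{Uniqueness problems}\label{S3}

The weights of Theorem~\ref{T1} propagate zeros from the outside of a ball to
its inside. An inversion reverses this direction.

\subsection{Proof of Theorem \ref{T2}}

By H\"older's inequality we may lower $p$ and assume $p<n$. Let $\zeta$ be a
smooth function supported in $\frac12\le|x|\le\frac72$ and equal to $1$ for
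$1\le|x|\le3$. By \eqref{e-L} and \eqref{e-ineq}, $\Delta(\zeta F)=\div G_0$
with $|G_0|\lesssim V|\zeta F|+|\nabla\zeta||F|$. For $y$ in
$\Omega=\{\frac14<|y|<3\}$ write $y^*=y/|y|^2$, and put
\[
F^*(y)=|y|^{2-n}(\zeta F)(y^*),\qquad V^*(y)=V(y^*),\qquad
E(y)=(|\nabla\zeta||F|)(y^*).
\]
Since $\Delta F^*(y)=|y|^{-n-2}(\div G_0)(y^*)$, we have
\[
\Delta F^*=\div G+g,\qquad|G|+|g|\lesssim V^*|F^*|+E .
\]
The inversion is bi-Lipschitz on $\Omega$, so $W=\eta^{-1}V^*1_\Omega$ has
$\|W\|_{\alpha,p}\lesssim1$. Hence $W_\tau\lesssim\tau^\alpha$, and for
$r\ge\tau^{-1}$
\[
\int_{B(x,r)}W_\tau^n\lesssim\tau^{\alpha(n-p)}\int_{B(x,4r)}W^p
\lesssim\tau^{\alpha(n-p)}\min(r,1)^{n-\alpha p}\le(\tau r)^{\alpha(n-p)} .
\]
The assumption $p>n-\frac1\alpha$ says that $\alpha(n-p)=1-\delta$ with
$\delta>0$. So Corollary~\ref{C-div} applies to $W$ and $q=|y|^2$ for all large
$\tau$. Taking $\eps$ small and adding a constant to $\Phi$, we may assume that
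$\bigl|\Phi-\tau|y|^2\bigr|\le\tau/100$ near $\overline\Omega$. We obtain
\[
\|(\eta^{-1}V^*+1)F^*\|_{\Phi,s}\le C\|V^*F^*\|_{\Phi,s}+C\|E\|_{\Phi,s}.
\]
The first term on the right is finite by the Fefferman--Phong inequality, and it
can be absorbed if $C\eta\le\frac12$. Thus
$\|F^*\|_{\Phi,s}\lesssim\|E\|_{\Phi,s}$.

On the image of $B_2\setminus B_1$ we have $|y|^2\ge\frac14$. The support of $E$
consists of a part coming from $B_1$, where $|y|^2\le4$, and a part where
$|y|^2\le\frac19$. Passing between sums over the balls $B^i$ and $L^s$ norms
costs only a power of $\tau$. Therefore
\[
\|F\|_{L^s(B_2)}\lesssim e^{4\tau}\|F\|_{L^s(B_1)}
+e^{-\tau/10}\|F\|_{L^s(B_4)}
\]
for large $\tau$. For the remaining $\tau\ge0$ this is trivial. Optimizing in
$\tau$ gives \eqref{e-3B}. \qed

\subsection{Proof of Corollary \ref{C1}}

If $\overline{B(x_0,4R)}\subset D$ and $R\le1$, then $F(x_0+Rx)$ satisfies
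\eqref{e-ineq} on $B_4$ with the potential $RV(x_0+Rx)$. Its norm is at most
$R^{1-\alpha}\|V\|_{\alpha,p}$, which in both cases is at most $\eta$ for small
$R$. By \eqref{e-3B}, if $F$ vanishes on $B(x_0,R)$, it vanishes on
$B(x_0,2R)$. So the interior of the zero set of $F$ is closed in $D$, and
$F\equiv0$. For the last assertion take $F=\nabla u$ and
$\LL F=\bigl(\div F,(\partial_jF_k-\partial_kF_j)_{j<k}\bigr)$. \qed

\section{A counterexample for the Dirac operator}\label{S4}

We follow the general scheme of Pli\'s and Cohen (see
\cite[Chapter VIII]{H}): each of a family of waves is cut off where another one
is much larger. Our waves are singular along line segments. Each singularity is
covered by a larger wave supported in a thin ribbon, and the thinness of the
ribbons makes the Morrey norm small.

\subsection{Proof of Theorem \ref{T3}}

It suffices to find a smooth vector-valued $U$ on $\{x_1<t_0\}$, equal to $0$
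for $x_1\le0$, with $\nabla U\ne0$ for $x_1>0$, and such that
$V=|\Delta U|/|\nabla U|$ has small norm. Indeed, let $U_l$ be the real
components of $U$, let $\LL_0$ be a Dirac operator and let $e$ be a constant
unit spinor. Take for $\LL$ a direct sum of copies of $\LL_0$, and
$F=(\LL_0(U_le))_l$. Then $|F|=|\nabla U|$ and $|\LL F|=|\Delta U|$.

We may assume $p\ge n-2$. Fix $A$ with $A(n-1-p)\ge2n$. Write $x=(t,y)$, with
$y=(y_1,y')\in\R\times\R^{n-2}$. Let $j_0$ be large and $t_0=1/j_0$. For
$j\ge j_0$ put
\[
h=j^{-2},\quad\tau=Aj^{A+1},\quad D=j^{A-\frac32},\quad\rho=h/D,\quad
\rho'=j^{-\frac14}\rho .
\]
Then $\tau\rho'=Aj^{\frac14}$ and $\rho'^{-2}\lesssim\tau/\rho$. The symbol
$o(\cdot)$ refers to $j\to\infty$.

\underline{Step 1.} We define the waves. Let $L=4\sqrt n$, $K=4L$ and
\[
\psi(z)=-z^{-A}-Dh^{-2}(z-1/j)^2,\qquad f(z)=\exp\bigl(\psi(z)+iKz/\rho\bigr).
\]
For $|z-1/j|\lesssim h$ we have $\psi'=\tau(1+o(1))$ and
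$f^{(l)}=\tau^lf\,(1+o(1))$ for each $l$. To each pair $b=(j,c)$ with
$c=(c_1,c')\in h\mathbb Z^{n-1}$ we associate
\[
r=|y-c|,\qquad\theta=(t-1/j)/h,\qquad\varrho=r/h,
\]
the \emph{block} $\{|\theta|\le2K,\ \varrho\le2L\}$ and its \emph{core}
$\{|\theta|\le K,\ \varrho\le L\}$. Blocks that meet have indices $j$ differing
by $O(1)$, so their parameters agree up to factors $1+o(1)$. On the block,
$f_b=|f(t+ir)|$ satisfies
\begin{equation}\label{e-size}
\log f_b=-t^{-A}+D\bigl(-\theta^2+\varrho^2-K\varrho+o(1)\bigr).
\end{equation}
Let $\kappa=\frac{n-2}2$, $a_0=1$ and
$2i(l+1)a_{l+1}=\bigl(l(l+1)-\kappa(\kappa-1)\bigr)a_l$. For a large integer $J$
put
\[
W_b=\tau^{-J}(\rho'/r)^\kappa\sum_{l=0}^Ja_l\,r^{-l}f^{(J-l)}(t+ir).
\]
On functions of $t$ and $r$ we have
$r^\kappa\Delta r^{-\kappa}=\partial_t^2+\partial_r^2-\kappa(\kappa-1)r^{-2}$.
So the terms of $\Delta W_b$ telescope, leaving a constant multiple of
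$\tau^{-J}r^{-J-2}(\rho'/r)^\kappa f$. We fix $J$ so large that
$\tau^2(\tau\rho')^{-J-2}\lesssim1$. With $E_b=(1+r/\rho')^{-\kappa}f_b$, we
then have on the block, for $r\ge\rho'$,
\begin{equation}\label{e-W}
\begin{gathered}
|W_b|\asymp E_b,\qquad\partial_tW_b=\tau W_b(1+o(1)),\\
|\nabla W_b|\lesssim\tau E_b,\qquad|\Delta W_b|\lesssim E_b .
\end{gathered}
\end{equation}
Let $\chi\in C_0^\infty(-2,2)$, with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$.
For a large integer $m$ define
\begin{align*}
\beta&=\chi\bigl((y_1-c_1)/\rho\bigr)\,\chi\bigl(|y'-c'|/(2\rho')\bigr),\\
u_b&=\chi(\theta/K)\,\chi(\varrho/L)\,\bigl(1-\chi(r/\rho')\bigr)\,W_b,\\
v_b&=\tau^2\chi(\theta/K)\,\beta^m\exp\psi\bigl(t+i(y_1-c_1)\bigr).
\end{align*}
We have $\beta=1$ for $r\le2\rho'$. On $\supp\beta$ we have $r\lesssim\rho$, so
there $f_b\lesssim j^nE_b$. Since $\psi$ is real on the real axis and
$|\psi''|\rho^2\lesssim1$, the exponential in $v_b$ has modulus comparable to
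$f_b$ there.

Split the pairs $b$ into finitely many classes, according to the residues of $j$
and $c/h$ modulo a large integer, so that the blocks in each class are disjoint.
The components of $U$ are the sums of the $u_b$, and the sums of the $v_b$, over
the classes. For $t\le0$ we set $U=0$. By \eqref{e-size}, $U$ is smooth across
$t=0$.

\underline{Step 2.} We compare the waves. Let $\M=\max_b\max(|u_b|,|v_b|)$. On
the core of $b$,
\begin{equation}\label{e-M}
E_b+\tau^2\beta^mf_b\lesssim\M .
\end{equation}
Every point with $0<t<t_0$ has $|\theta|\le1$ and $\varrho\le\sqrt n$ for some
$b$. Hence, by \eqref{e-size},
\[
\log\M\ge-t^{-A}-D\bigl(1+K\sqrt n+o(1)\bigr).
\]
On a block minus its core, $-\theta^2+\varrho^2-K\varrho\le-2K\sqrt n$, and so
$f_b\le e^{-D}\M$. Thus \eqref{e-M} holds on the whole block. Moreover, all
terms in which $\chi(\theta/K)$ or $\chi(\varrho/L)$ is differentiated are
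$o(\M)$.

It follows that $\partial_tu_b=\tau u_b+o(\tau\M)$ and
$\partial_tv_b=\tau v_b+o(\tau\M)$. So
\[
|\nabla U|\ge\tau\M/2>0\qquad\text{for }0<t<t_0 .
\]
The terms of $\Delta u_b$ in which $\chi(r/\rho')$ is differentiated are
$O(\tau^2f_b)$ and are supported where $\beta=1$. By \eqref{e-W} and
\eqref{e-M}, $|\Delta u_b|\lesssim\M$. The exponential in $v_b$ is harmonic, so
\[
|\Delta v_b|\lesssim\M+\tau\rho^{-1}\,\tau^2\beta^{m-2}f_b .
\]
We fix $m$ so large that, by \eqref{e-M}, on $\supp\beta$
\[
\tau^2\beta^{m-2}f_b=(\tau^2\beta^mf_b)^{1-\frac2m}(\tau^2f_b)^{\frac2m}
\lesssim(\tau^2j^n)^{\frac2m}\M\lesssim j^{\frac1{8p}}\M .
\]
Altogether,
\[
V\lesssim j_0^{-1}+\sum_{j\ge j_0}V_j,\qquad
V_j=j^{\frac1{8p}}\rho^{-1}1_{T_j},
\]
where $T_j$ is the union of the supports of the $v_b$ with index $j$.

\underline{Step 3.} We estimate the Morrey norm. The set $T_j$ is contained in a
union of ribbons of size about $h\times\rho\times\rho'\times\dots\times\rho'$,
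one for each $c\in h\mathbb Z^{n-1}$. Let $B$ be a ball of radius $R\le1$. If
$R\le h$, then
\[
R^{p-n}\int_BV_j^p\lesssim j^{\frac18}\Bigl(\frac R\rho\Bigr)^p
\min\Bigl(1,\frac\rho R\Bigr)\min\Bigl(1,\frac{\rho'}R\Bigr)^{n-2}
\le j^{\frac18}\Bigl(\frac{\rho'}\rho\Bigr)^{n-2}\le j^{-\frac18},
\]
because $n-2\le p\le n-1$. Only $O(1)$ of the sets $T_j$ with $h\ge R$ meet $B$.
If $R>h$, then by the choice of $A$
\[
R^{p-n}\int_BV_j^p\lesssim j^{\frac18}R^{p-1}h^{2-n}\rho^{n-1-p}\le j^{-2}.
\]
The sets $T_j$ have bounded overlap. Hence
$\|V\|_{1,p}^p\lesssim j_0^{-1/8}$, which is as small as we wish. \qed

\begin{Rem}\label{R-sharp}
Suppose that Theorem~\ref{T1} were true with an exponent $1+\delta$ in
\eqref{e-Fr}, where we may take $0<\delta<1$. The arguments of
Corollary~\ref{C-div} and Section~\ref{S3} would then give
Corollary~\ref{C1}(a) for $p=n-1-\delta$. This contradicts Theorem~\ref{T3}.
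\end{Rem}

\end{document}
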